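# Parameter-Expanded Gibbs Sampling and Mixing Theory for Bayesian Matrix Completion in High Dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

Bayesian matrix completion is commonly computed by Gibbs sampling. To our knowledge, it has remained open whether such a sampler reaches the posterior in polynomial time when the matrix is large, noisy and sparsely observed. The difficulty is that the likelihood is constant along a noncompact group of reparameterizations, and that every iteration reuses the same sparse data. We answer the question for the Gaussian factorization model, with data generated from that model. We show that a Gibbs sweep contracts all directions transverse to the reparameterizations, and that one parameter-expansion step controls the remaining ones. Started from a truncated singular value decomposition, the expanded sampler comes within total variation distance $2n^{-10}$ of the exact posterior in $O(\log n)$ sweeps. This needs only polylogarithmically many observations per row at fixed rank, and it tolerates noise within a polylogarithmic factor of the limit for consistent recovery. For dense data with constant noise, a bounded number of sweeps suffices, whereas the unexpanded sampler needs order $n$ sweeps to decorrelate.

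*Keywords:* Matrix factorization; Markov chain Monte Carlo; parameter expansion; mixing time.

## 1 Introduction

Low-rank factorization explains a partially observed $n\times q$ matrix through $K$ latent coordinates per row and per column. Its basic Bayesian version is

$$
u_i,\ v_j\overset{\rm iid}{\sim}\mathcal N(0,I_K),\qquad Y_{ij}=\langle u_i,v_j\rangle+\sigma\varepsilon_{ij},\qquad \varepsilon_{ij}\overset{\rm iid}{\sim}\mathcal N(0,1). \tag{1}
$$

The entry $Y_{ij}$ is seen when $\omega_{ij}=1$, where the $\omega_{ij}$ are independent Bernoulli$(p)$ variables. Models of this kind serve several purposes.

1. In recommender systems, (1) is probabilistic matrix factorization (Mnih and Salakhutdinov, 2007). Posterior averaging improves its predictions (Salakhutdinov and Mnih, 2008).
2. In multivariate analysis, it is a factor model with missing responses. Slow mixing of samplers for factor models is a familiar practical problem (Ghosh and Dunson, 2009).
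3. In statistical theory, related Bayesian estimators attain nearly optimal completion rates (Mai and Alquier, 2015). Such guarantees presuppose that the posterior can be computed.

Let $U$ and $V$ have rows $u_i$ and $v_j$. The posterior is

$$
\pi(U,V)\propto\exp\Big\{-\frac1{2\sigma^2}\sum_{i,j}\omega_{ij}(Y_{ij}-\langle u_i,v_j\rangle)^2-\frac12\|U\|_F^2-\frac12\|V\|_F^2\Big\}. \tag{2}
$$

Both full conditionals are Gaussian, so the natural algorithm updates $U$ and $V$ alternately. Parameter expansion is a general way to accelerate such chains (Liu and Wu, 1999; Meng and van Dyk, 1999; Liu and Sabatti, 2000). Hobert and Marchev (2008) show that it does no harm, but their comparison gives no mixing time.

Quantitative results cover neighboring problems. Papaspiliopoulos, Roberts and Zanella (2020) analyze Gibbs samplers for additive crossed effects, whose posterior is Gaussian. Ceriani, Pandolfi and Zanella (2024) give coupling bounds for Gaussian targets and study matrix factorization numerically. The closest result is that of Moitra and Risteski (2020). They prove polynomial mixing of Langevin diffusion at low noise for the symmetric model $XX^\top$, including completion. Montanari and Wu (2023) sample fully observed spiked matrix models by a diffusion method, with a Wasserstein guarantee. We know of no mixing bound for a Gibbs sampler on (2), and of no sampler for (2) with a nearly linear cost guarantee in the sparse, noisy regime.

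There are two obstacles. First, the likelihood is unchanged by

$$
(U,V)\mapsto(UG,\,VG^{-\top}),\qquad G\in GL(K). \tag{3}
$$

The posterior is not log-concave, and only the prior constrains these $K^2$ directions. Second, each row is updated from its few observed entries, and the current state depends on those same entries. The standard analyses of alternating least squares avoid this dependence by using fresh data in each iteration (Jain, Netrapalli and Sanghavi, 2013; Hardt, 2014). A sampler cannot do so, because its target is the posterior given all the data.

### 1.1 Our Contributions

Our starting point is an idea of Cui and Xu (2026), who study marginal maximum likelihood in latent variable models. They show that the marginal Hessian is approximately a Schur complement whose flat directions are reparameterizations of the latent space. They remove these directions by an orthogonality constraint on the error. The constraint costs nothing because the prior is allowed to transform as well. We use this device to compare two Markov chains, where they use it to compare an estimator with the truth.

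We first prove a contraction inequality. One chain is reparameterized so that its difference from the other is orthogonal to its own column space. This changes its prior precision slightly and cancels the only term that does not contract.

We then prove that the expanded sampler mixes in $O(\log n)$ sweeps when $np\ge4(1+\sigma^2)(K\log n)^8$. The guarantee is in total variation and involves no Gaussian approximation of the posterior. The rank may grow with $n$.

Finally, we show that the unexpanded sampler needs order $np/\sigma^2$ sweeps to decorrelate, even for a rotation-invariant statistic. The gain from expansion can therefore be polynomial in $n$.

Section 2 defines the sampler, Section 3 states the results, and Section 4 explains the argument. Section 5 lists the limitations. Complete proofs are in the Supplementary Material.

**Notation.** We write $|x|$ for the Euclidean norm of a vector. For matrices, $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_{2,\infty}$ and $\|\cdot\|_{\max}$ are the spectral norm, Frobenius norm, largest row norm and largest absolute entry. The projector onto the column space of $V$ is $\Pi_V$, and $\Pi_V^\perp=I-\Pi_V$. We put $\operatorname{dist}(V,V')=\min_O\|V'O-V\|_F$, over orthogonal $O$. The matrix $\Omega$ has entries $\omega_{ij}$, and $\circ$ is the entrywise product. Throughout,

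$$
d=np,\qquad L=K\log n,\qquad \tau=\sqrt{(1+\sigma^2)/d},\qquad \eta=L^{5/2}\tau,\qquad \rho=L^4\tau .
$$

## 2 Parameter-Expanded Gibbs Sampling

For a positive definite $K\times K$ matrix $\Lambda$ and a matrix $\Xi$ with rows $\xi_i$, let $\Phi(V,\Lambda,\Xi)$ have rows

$$
A_i^{-1}\sum_j\omega_{ij}Y_{ij}v_j+\sigma A_i^{-1/2}\xi_i,\qquad A_i=\sigma^2\Lambda+\sum_j\omega_{ij}v_jv_j^\top .
$$

For standard Gaussian $\Xi$, this is a conditional draw of $U$ given $V$ under prior precision $\Lambda$. Define the column update $\Psi(U,\Lambda,\Xi')$ in the same way. Sweep $t$ uses fresh standard Gaussian matrices $\Xi_t,\Xi_t'$ and has three steps.

1. Set $U_t^\circ=\Phi(V_{t-1},I,\Xi_t)$.
2. Set $V_t^\circ=\Psi(U_t^\circ,I,\Xi'_t)$.
3. Draw $G$ with Lebesgue density proportional to
$$|\det G|^{\,n-q-K}\exp\{-\tfrac12\|U_t^\circ G\|_F^2-\tfrac12\|V_t^\circ G^{-\top}\|_F^2\},$$
and set $(U_t,V_t)=(U_t^\circ G,\,V_t^\circ G^{-\top})$.

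Step 3 is the generalized Gibbs move of Liu and Sabatti (2000) for the action (3). It preserves $\pi$, and its output law depends only on the orbit of its input, that is, on $M_t=U_t^\circ V_t^{\circ\top}$. Let $\mathsf P^t(V,\cdot)$ be the law of $(U_t,V_t)$ started from $V$. The *plain* sampler omits Step 3. The *spectral start* is $V_0=\sqrt q\,\widehat V$, where $\widehat V$ holds the top $K$ right singular vectors of $\Omega\circ Y$.

**Assumption 1.** The data are generated by (1), with $K$ and $\sigma>0$ known. The realized factors are $U^*,V^*$, and $M^*=U^*V^{*\top}$.

**Assumption 2.** For a fixed $\kappa$, we have $q\le n\le\kappa q$ and $d\ge4(1+\sigma^2)L^8$. The latter is equivalent to $\rho\le1/2$.

Even if $V^*$ were revealed, the rows of $U^*$ could be estimated consistently only when $d\to\infty$ and $\sigma^2/d\to0$. Assumption 2 thus covers the regime of consistent recovery up to a power of $K\log n$.

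Constants $c,C$ depend only on $\kappa$, and on the constant $b$ when one appears in a statement. All statements are for $n$ larger than such a constant. With probability at least $1-n^{-20}$,

$$
\tfrac n2I\preceq U^{*\top}U^*\preceq2nI,\qquad \tfrac q2I\preceq V^{*\top}V^*\preceq 2qI,\qquad \|U^*\|_{2,\infty}\vee\|V^*\|_{2,\infty}\le C\sqrt L. \tag{4}
$$

The two lemmas below hold for every fixed pair $(U^*,V^*)$ satisfying (4). They use the following terms, which apply to $U$ with rows and columns interchanged.

- $V$ is *$b$-accurate* if $V=V^*R+E$ with $\|R\|\vee\|R^{-1}\|\le b$ and $\|E\|_{2,\infty}\le b\eta$.
- $V$ is *$b$-regular* if it is within Frobenius distance $bL$ of a $b$-accurate matrix.
- $V$ is *$b$-stable* if $V$ and $\bar U=\Phi(V,I,0)$ are $b$-accurate and $\|M^*-\bar UV^\top\|_{\max}\le bL\eta$.

**Localization.** The chain stays close to the truth in every row, although it reuses the data.

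**Lemma 1.** *Under Assumption 2 and (4), there is $b=b(\kappa)$ with the following property. Start the sampler at the spectral start or at $V^*$. With probability at least $1-n^{-15}$, for all $1\le t\le n$, the matrices $V_{t-1}$ and $U_t^\circ$ are $b$-stable, $V_t^\circ$ is $b$-accurate, and $\|M_t-M^*\|\le b\eta n$.*

**Local Geometry.** The next lemma separates the slow directions from the fast ones. The event $\mathcal E$, defined in Section A, concerns only the data and has probability at least $1-n^{-20}$.

**Lemma 2.** *Under Assumption 2 and (4), the following holds on $\mathcal E$. Let $V$ be $b$-stable, let $V'=V+\Delta$ be $b$-regular, let $\Lambda\succ0$, and let $\|\Xi\|_{2,\infty}\le b\sqrt L$. Then*

$$
\|\Phi(V',\Lambda,\Xi)-\Phi(V,I,\Xi)\|_F\le \frac{C}{\sqrt n}\|V'^\top\Delta\|_F+CL\eta\big(\|\Delta\|_F+\sqrt n\,\|\Lambda-I\|_F\big). \tag{5}
$$

*The analogous bound holds for $\Psi$.*

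The factor $L\eta\le L^{-1/2}$ is small. Only the first term in (5) fails to contract, and it involves just the $K^2$ entries of $V'^\top\Delta$. This is the counterpart for a sampler of the curvature bound in Lemma 2 of Cui and Xu (2026).

## 3 Main Results

### 3.1 Mixing of the Expanded Sampler

**Theorem 1 (Rapid Mixing).** *Under Assumptions 1 and 2, for $1\le t\le n$,*

$$
\mathbb E\,\big\|\mathsf P^t(V_0,\cdot)-\pi\big\|_{\rm TV}\le n^2(1+\sigma^{-1})\,\rho^{\,t-1}+n^{-10},
$$

*where $V_0$ is the spectral start and the expectation is over the data. If the chain is started from a posterior draw, the expected distance between $\pi$ and its law given that draw is at most twice this bound.*

The rate $\rho$ improves as the data become more informative. The bound concerns the joint law of all $(n+q)K$ coordinates, so it applies to every posterior summary at once.

**Corollary 1 (Cost and Calibration).** *Suppose also that $\sigma\ge1/n$, and let $t_*=1+\lceil14\log n/\log(1/\rho)\rceil$.*

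*(i) The expected total variation error after $t_*$ sweeps is at most $2n^{-10}$.*

*(ii) For every set $\mathcal C$ determined by the data, $|\mathbb P(M^*\in\mathcal C)-\mathbb P(M_{t_*}\in\mathcal C)|\le2n^{-10}$.*

*(iii) For fixed $K$, with probability tending to one, these sweeps use $O(t_*\sum_{i,j}\omega_{ij})$ arithmetic operations and scalar random draws.*

We always have $t_*=O(\log n)$. After the initial truncated singular value decomposition, the cost is therefore nearly linear in the number of observations. If $K$ is fixed and $d/(1+\sigma^2)\ge n^{a}$ for some fixed $a>0$, then $t_*$ is bounded.

### 3.2 Slow Mixing without Expansion

**Theorem 2 (Lower Bound).** *Suppose that Assumptions 1 and 2 hold and $\sigma\ge1/n$. Run the plain sampler from a posterior draw, and let $f(V)=\|V\|_F^2$. For each $a\in(0,1)$, with probability at least $1-a-C/n$ over the data,*

$$
\operatorname{Corr}\{f(V_0),f(V_t)\}\ge1-\frac{C\,t\,\sigma^2}{a\,d}\qquad\text{for all }t\ge1 .
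$$

Since $f$ is rotation invariant, random rotations or relabeling of the factors cannot repair this behavior. For fixed $K$, $p$ and $\sigma$, the plain sampler remembers its start for order $n$ sweeps. The expanded sampler forgets it in a bounded number.

## 4 Overview of Proof Techniques

### 4.1 Removing the Flat Directions

As motivation, consider a Gaussian target with precision blocks $H_{UU},H_{UV},H_{VV}$. A Gibbs sweep multiplies the error by $I-H_{VV}^{-1}S$, where $S$ is the Schur complement of $H_{UU}$ (Roberts and Sahu, 1997). Flat directions of the marginal likelihood should therefore be the slow modes of the sampler.

To remove them exactly, we use the following identities in law. For invertible $G$ and $\Lambda=G^\top G$,

$$
\Phi(V'G,\Lambda,\Xi)\,G^\top\overset d=\Phi(V',I,\Xi),\qquad \Psi(U'G^{-\top},\Lambda^{-1},\Xi')\,G^{-1}\overset d=\Psi(U',I,\Xi'). \tag{6}
$$

Both follow by comparing Gaussian means and covariances. We choose $G$ so that $V'G=\Pi_{V'}V$. The first term of (5) then vanishes, and the change of prior is multiplied by the small factor $L\eta$.

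### 4.2 Localization

We adapt the leave-one-out method (Abbe et al., 2020; Ma et al., 2020). For each row or column, an auxiliary chain sets the corresponding latent vector to zero after every update. This chain is independent of the data in that row or column. Contraction keeps it close to the actual chain, so concentration bounds transfer from one to the other.

### 4.3 From Contraction to Total Variation

Given the data, $(U^*,V^*)$ is an exact posterior draw. This is the planting identity familiar from statistical physics (Zdeborová and Krzakala, 2016). The chain started at $V^*$ is therefore stationary, and no global analysis of (2) is needed. We contract the two chains toward each other and finish with a one-shot coupling in the sense of Roberts and Rosenthal (2002).

## 5 Discussion

For model (1), parameter expansion makes posterior sampling nearly linear in cost over almost the whole regime of consistent recovery. The analysis also locates the slow modes of the plain sampler and bounds how slow they are.

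The result has limitations. Theorem 1 averages over data from the model. For a fixed incoherent truth, our argument shows that the two chains couple, but not that their common law is close to the posterior. We use a spectral start and do not treat arbitrary starts. The exponent 8 is not optimized, and for growing $K$ we bound the number of sweeps but claim no polynomial cost for Step 3. Unknown rank, hyperpriors and non-Gaussian responses remain open. We report no numerical experiments.

---

# Supplementary Material

## A Notation and Preliminary Bounds

Except in Section C, we fix $(U^*,V^*)$ satisfying (4). Assumption 2 gives $L^8\le d\le n$, $\sigma^2\le d$ and $\eta\le L^{-3/2}$. Since $L\ge\log n$, every constant is eventually smaller than $\sqrt L$. The nonzero singular values of $M^*$ lie in $[\sqrt{nq}/2,\,2\sqrt{nq}]$. Also $\|M^*\|_{\max}\le CL$, and each row and column of $M^*$ has norm at most $C\sqrt{nL}$.

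Put $Z=p^{-1}\Omega\circ Y-M^*$. Let $\mathcal E$ be the event on which the following hold.

- **(E1)** Every row and column has at most $2d$ observed entries, and $\|\varepsilon\|_{\max}\le C\sqrt L$.
- **(E2)** $\|\Omega-p\mathbf 1\mathbf 1^\top\|\vee\|\Omega\circ\varepsilon\|\le C\sqrt{dL}$.
- **(E3)** All eigenvalues of $\sum_j\omega_{ij}v_j^*v_j^{*\top}$ and of $\sum_i\omega_{ij}u_i^*u_i^{*\top}$ lie in $[cd,Cd]$, for every $i$ and $j$ respectively.
- **(E4)** $\|Z\|\le CL\tau n$.

Scalar tail bounds and the matrix Bernstein, Chernoff and Gaussian series inequalities (Tropp, 2012) give $\mathbb P(\mathcal E)\ge1-n^{-20}$. For (E4), the entries $(\omega_{ij}/p-1)M^*_{ij}$ are bounded by $CL/p$, and their variances sum to at most $CnL/p$ along any row or column. The noise part is covered by (E2).

Suppose $x_1,\dots,x_q\in\mathbb R^K$ are independent of the data $(\omega_{ij},\varepsilon_{ij})_j$ in row $i$. By Bernstein's inequality and Gaussian concentration, each of the following holds with probability at least $1-n^{-30}$:

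$$
\Big|\sum_j(\omega_{ij}-p)x_j\Big|\le C\Big(pL\sum_j|x_j|^2\Big)^{1/2}+CL\max_j|x_j|,\qquad
\Big|\sum_j\omega_{ij}\varepsilon_{ij}x_j\Big|\le C\Big(L\Big\|\sum_j\omega_{ij}x_jx_j^\top\Big\|\Big)^{1/2}. \tag{S1}
$$

The same holds for columns.

If $V$ is $b$-regular with associated matrix $R$, then $\|V-V^*R\|\le b\eta\sqrt n+bL=o(\sqrt n)$. On $\mathcal E$, the submatrix of $V-V^*R$ indexed by the observed entries of any row has norm at most $b\eta\sqrt{2d}+bL=o(\sqrt d)$. Hence

$$
cnI\preceq V^\top V\preceq CnI,\qquad cdI\preceq\sum_j\omega_{ij}v_jv_j^\top\preceq CdI,\qquad\|V\|_{2,\infty}\le CL. \tag{S2}
$$

For $b$-accurate $V$, the last bound improves to $C\sqrt L$. Accuracy and regularity survive right multiplication by a bounded matrix with bounded inverse, with a larger $b$.

Finally, for symmetric $A,B$ and a function $g$ that is $\ell$-Lipschitz on an interval containing their spectra,

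$$
\|g(A)-g(B)\|_F\le\ell\,\|A-B\|_F. \tag{S3}
$$

Indeed, the squared left side equals $\sum_{k,l}\{g(a_k)-g(b_l)\}^2\langle x_k,y_l\rangle^2$ in terms of the eigenpairs $(a_k,x_k)$ and $(b_l,y_l)$.

## B Proof of Lemmas in the Main Text

### B.1 Proof of Lemma 2

Let $A_i$ and $\bar u_i$ be the matrix and conditional mean for $(V,I)$. Let $A_i'$ and $\bar u_i'$ be those for $(V',\Lambda)$. By (S2), $A_i,A_i'\succeq cdI$.

Put $r_{ij}=Y_{ij}-\langle\bar u_i,v_j\rangle$. The normal equation $\sum_j\omega_{ij}r_{ij}v_j=\sigma^2\bar u_i$ gives the exact identity

$$
A_i'(\bar u_i'-\bar u_i)=\sum_j\omega_{ij}r_{ij}\Delta_j-pV'^\top\Delta\,\bar u_i-\sum_j(\omega_{ij}-p)v_j'\Delta_j^\top\bar u_i-\sigma^2(\Lambda-I)\bar u_i .
$$

We stack each of the four terms over $i$ and bound its Frobenius norm.

For the first term, stability, (E1), (E2) and the Schur test give

$$
\|\Omega\circ r\|\le C\sigma\sqrt{dL}+2d\,bL\eta\le CdL\eta .
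$$

So this term is at most $CdL\eta\|\Delta\|_F$.

The second term is at most $p\|\bar U\|\,\|V'^\top\Delta\|_F\le Cd\,n^{-1/2}\|V'^\top\Delta\|_F$.

For the third term, apply $\Omega-p\mathbf 1\mathbf 1^\top$ to the matrix with rows $\operatorname{vec}(v_j'\Delta_j^\top)$. This gives the bound

$$
\|\Omega-p\mathbf 1\mathbf 1^\top\|\,\|V'\|_{2,\infty}\|\Delta\|_F\|\bar U\|_{2,\infty}\le CL^2\sqrt d\,\|\Delta\|_F .
$$

The fourth term is at most $C\sigma^2\sqrt n\,\|\Lambda-I\|_F$. Dividing the four bounds by $cd$ proves (5) for $\Xi=0$.

For the random part, write

$$
A_i'-A_i=\sigma^2(\Lambda-I)+\sum_j\omega_{ij}(v_j'\Delta_j^\top+\Delta_jv_j^\top).
$$

By (S2), the sum has Frobenius norm at most $C(d\sum_j\omega_{ij}|\Delta_j|^2)^{1/2}$. Then (E1) yields

$$
\Big(\sum_i\|A_i'-A_i\|_F^2\Big)^{1/2}\le Cd\,\|\Delta\|_F+\sigma^2\sqrt n\,\|\Lambda-I\|_F. \tag{S4}
$$

By (S3), $\sigma|(A_i'^{-1/2}-A_i^{-1/2})\xi_i|\le C\sigma d^{-3/2}\sqrt L\,\|A_i'-A_i\|_F$. Since $\sigma\sqrt{L/d}\le L\eta$ and $\sigma^2\le d$, these terms also satisfy (5). The proof for $\Psi$ is identical. ∎

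### B.2 Proof of Lemma 1

We first define a coupling of Steps 1 and 2. Let one chain be at $V$, with $U^\circ=\Phi(V,I,\Xi)$ and $V^\circ=\Psi(U^\circ,I,\Xi')$. For a second chain at $V'$, put

$$
G=(V'^\top V')^{-1}V'^\top V,\qquad\Lambda=G^\top G,\qquad\widetilde U=\Phi(V'G,\Lambda,\Xi),\qquad\widetilde V=\Psi(\widetilde U,\Lambda^{-1},\Xi'). \tag{S5}
$$

We take $G=I$ if the first formula does not define an invertible matrix. The matrix $G$ is determined before $\Xi$ and $\Xi'$ are drawn. By (6), the pair $(\widetilde UG^\top,\widetilde VG^{-1})$ has the law of Steps 1 and 2 from $V'$. Its product is $\widetilde U\widetilde V^\top$.

The following four lemmas are proved in Section D. Lemmas B1 and B3 hold on $\mathcal E$, and they assume that all rows of $\Xi$ and $\Xi'$ have norm at most $b\sqrt L$.

**Lemma B1 (Coupled Updates).** *Let $V$ be $b$-stable, let $V'$ be $b$-regular, and put $x=\operatorname{dist}(V,V')$.*

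*(a) We have $\|G\|\vee\|G^{-1}\|\le C$, $\ \min_O\|G-O\|_F\le Cx/\sqrt n$, and $\|\widetilde U-U^\circ\|_F\le CL\eta x$.*

*(b) If $U^\circ$ is $b$-stable and $U_1$ is $b$-regular, then $\|\Psi(U_1,\Lambda^{-1},\Xi')-V^\circ\|_F\le C\|U_1-U^\circ\|_F+CL\eta x$.*

**Lemma B2 (Expansion Step).** *Let $M,M'$ have rank $K$ and nonzero singular values in $[\sqrt{nq}/4,\,4\sqrt{nq}]$. Put $D=\|M-M'\|_F/\sqrt n$. Let $V,V'$ be the outputs of Step 3 applied to factorizations of $M,M'$. There are events $\mathcal H,\mathcal H'$ for the respective draws, each of probability at least $1-n^{-30}$, with the following properties. All constants depend only on $\kappa$.*

*(a) On $\mathcal H$, the singular values of $V$ lie in $[c\sqrt n,C\sqrt n]$.*

*(b) On $\mathcal H\cap\mathcal H'$, under any coupling, $\operatorname{dist}(V,V')\le CD+C(K+\sqrt{\log n})$.*

*(c) Under a suitable coupling, $\mathbb E[\operatorname{dist}(V,V')1_{\mathcal H\cap\mathcal H'}]\le CD$.*

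*(d) Step 3 can be carried out exactly by rejection sampling, with acceptance probability at least $C^{-K^2}$.*

For any $V$, let $N(V)=\Pi_V^\perp V^*$, with rows $N_j(V)$. Say that $V$ is *typical for row $i$* if the first bound in (S1) holds for $x_j=v_j\langle N_j(V),u_i^*\rangle$ and the second holds for $x_j=v_j$. This property is invariant under rotations of $V$.

**Lemma B3 (One Update).** *Let $V$ be $b$-accurate. Suppose that for every $i$ some $V^{(i)}$ is typical for row $i$ and satisfies $\operatorname{dist}(V,V^{(i)})\le bL$. Then $V$ is $C$-stable, and $U=\Phi(V,I,\Xi)$ satisfies*

$$
U=U^*R+E,\qquad\|R\|\vee\|R^{-1}\|\le2b,\qquad\|E\|_{2,\infty}\le CL^2\tau,\qquad\|UV^\top-M^*\|\le C\eta n .
$$

*The analogous statement holds for $\Psi$.*

Call each row and each column of the data a *line*.

**Lemma B4 (Initialization).** *Let $V_0$ be the spectral start or $V^*$. For each line $a$ there is a matrix $V_0^{(a)}$ that is a function of the truth and the data outside $a$. Its $j$th row is zero if $a$ is column $j$. With probability at least $1-2n^{-20}$, $V_0$ is $2$-accurate and $\max_a\operatorname{dist}(V_0,V_0^{(a)})\le L$.*

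*Step 1: Auxiliary chains.* For each line $a$, run the sampler from $V_0^{(a)}$ with one change. If $a$ is row $i$, set $u_i=0$ after each row update. If $a$ is column $j$, set $v_j=0$ after each column update. Skip Step 3 if the product has rank below $K$.

A zero latent vector removes its line from the next update, and Step 3 preserves zero rows. The starting point and transition law of chain $a$ therefore do not involve the data in line $a$.

Couple every auxiliary chain to the main chain by (S5), zeroing the relevant row of $\widetilde U$ or $\widetilde V$. Use independent draws in Step 3. This coupling preserves the law of each chain given the data. Hence the trajectory of chain $a$ is independent of the data in line $a$.

By (S1) and a union bound, the following hold for all sweeps $t\le n$, outside an event of probability $n^{-15}$:

- $\mathcal E$ and the conclusion of Lemma B4 hold.
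- $V^{(i)}_{t-1}$ is typical for row $i$, and $U_t^{\circ(j)}$ is typical for column $j$, for all $i$ and $j$.
- All rows of $\Xi_t$ and $\Xi_t'$ have norm at most $C\sqrt L$.
- The event $\mathcal H$ of Lemma B2 occurs in every chain and sweep to which that lemma applies.

We work on this event from now on.

*Step 2: The induction hypothesis.* Choose $b_0\ge2$, depending only on $\kappa$, with the following property. Any $V=V^*R+E$ with $\|E\|_{2,\infty}\le\eta$ and singular values as in Lemma B2(a) is $b_0$-accurate. Such a $b_0$ exists by (4), because $\|E\|=o(\sqrt n)$. We prove by induction that

$$
V_t\text{ is }b_0\text{-accurate},\qquad\max_a\operatorname{dist}(V_t,V_t^{(a)})\le L. \tag{S6}
$$

Lemma B4 gives the case $t=0$. Assume (S6) at time $t-1$. Then each $V^{(a)}_{t-1}$ is $b_0$-regular.

*Step 3: The two updates.* By Lemma B3, $V_{t-1}$ is $C$-stable and $U_t^\circ$ is $C$-accurate.

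Let $\widetilde U^{(a)}$ be the matrix in (S5) for chain $a$, after any zeroing. Zeroing a row adds at most $\|U_t^\circ\|_{2,\infty}\le C\sqrt L$ to its distance from $U_t^\circ$. Lemma B1(a) therefore gives

$$
\|\widetilde U^{(a)}-U_t^\circ\|_F\le CL^2\eta+C\sqrt L\le C\sqrt L .
$$

Thus $\widetilde U^{(a)}$ is $C$-regular. Since $U_t^{\circ(a)}=\widetilde U^{(a)}G^\top$ and $G$ is within $CL/\sqrt n$ of an orthogonal matrix, we also have $\operatorname{dist}(U_t^\circ,U_t^{\circ(a)})\le CL$.

Now apply Lemma B3 to the column update. It shows that $U_t^\circ$ is $C$-stable and that $\|M_t-M^*\|\le C\eta n$. It also gives $V_t^\circ=V^*R+E$, with $R$ and $R^{-1}$ bounded and $\|E\|_{2,\infty}\le CL^2\tau$.

By Lemma B1(b), and again allowing for a zeroed row, $\|\widetilde V^{(a)}-V_t^\circ\|_F\le C\sqrt L$. For regular $U_1$, accurate $V^\circ$ and any $V_1$, (S2) gives

$$
n^{-1/2}\|U_1V_1^\top-U^\circ V^{\circ\top}\|_F\le C\|U_1-U^\circ\|_F+C\|V_1-V^\circ\|_F. \tag{S7}
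$$

Hence $\|M_t^{(a)}-M_t\|_F\le C\sqrt{nL}$.

*Step 4: The expansion step.* All these products are within $o(n)$ of $M^*$ in spectral norm, so Lemma B2 applies. Part (b) gives

$$
\operatorname{dist}(V_t,V_t^{(a)})\le C\sqrt L+C(K+\sqrt{\log n})\le L .
$$

By part (a) and (S2), $V_t=V_t^\circ G'$ with $\|G'\|\le C$. So $V_t=V^*RG'+EG'$, where $\|EG'\|_{2,\infty}\le CL^2\tau\le\eta$. By the choice of $b_0$, $V_t$ is $b_0$-accurate.

This proves (S6). The constants in Step 3 depend only on $b_0$ and $\kappa$, so the conclusions of Lemma 1 follow. ∎

## C Proof of Main Results

### C.1 Proof of Theorem 1

Condition on a truth satisfying (4). Run one chain $V_s$ from the spectral start and another chain $V_s'$ from $V^*$. Couple Steps 1 and 2 by (S5). Couple Step 3 by Lemma B2(c) when it applies, and independently otherwise. Put $x_s=\operatorname{dist}(V_s,V_s')$.

Let $\mathcal A_s$ be the event on which the following hold:

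- $\mathcal E$ occurs, and $V_s$ and $V_s'$ are $b$-stable.
- In sweeps $1,\dots,s$, both chains satisfy the conclusions of Lemma 1.
- In those sweeps, all rows of the Gaussian matrices have norm at most $C\sqrt L$, and $\mathcal H\cap\mathcal H'$ occurs.

These events decrease in $s$, and $\mathbb P(\mathcal A_{n-1}^c)\le n^{-12}$.

Consider sweep $s$, on the event that $\mathcal A_{s-1}$ holds together with the conditions of $\mathcal A_s$ that precede Step 3. The matrix $\widetilde U=U_s'^{\circ}G^{-\top}$ is $C$-accurate, by Lemma 1 for the second chain and Lemma B1(a). Both parts of Lemma B1 and (S7) then give

$$
n^{-1/2}\|M_s-M_s'\|_F\le CL\eta\,x_{s-1}.
$$

Apply Lemma B2(c) conditionally on everything that precedes Step 3. Since $CL\eta\le\rho$ for large $n$,

$$
\mathbb E[x_s1_{\mathcal A_s}]\le\rho\,\mathbb E[x_{s-1}1_{\mathcal A_{s-1}}],\qquad\text{so}\qquad\mathbb E[x_{t-1}1_{\mathcal A_{t-1}}]\le3\sqrt{qK}\,\rho^{\,t-1}. \tag{S8}
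$$

We now treat the last sweep. For orthogonal $O$, we have $\mathsf P(V'O,\cdot)=\mathsf P(V',\cdot)$, by (6) and because Step 3 depends only on the product. So we may rotate $V'_{t-1}$ to achieve $\|V'_{t-1}-V_{t-1}\|_F=x_{t-1}$.

The two laws of $U_t^\circ$ are products of Gaussians with covariances $\sigma^2A_i^{-1}$ and $\sigma^2A_i'^{-1}$. On $\mathcal A_{t-1}$, all eigenvalues of $A_i$ and $A_i'$ are of order $d$. By Lemma 2 with $\Lambda=I$ and $\Xi=0$, and by (S4), their Kullback–Leibler divergence is at most

$$
\frac{Cd}{\sigma^2}\sum_i|\bar u_i'-\bar u_i|^2+\frac C{d^2}\sum_i\|A_i'-A_i\|_F^2\le C\Big(1+\frac d{\sigma^2}\Big)x_{t-1}^2 .
$$

The rest of the sweep depends only on $U_t^\circ$. Pinsker's inequality and (S8), followed by averaging over the truth, give

$$
\mathbb E\,\|\mathsf P^t(V_0,\cdot)-\mathsf P^t(V^*,\cdot)\|_{\rm TV}\le n^2(1+\sigma^{-1})\rho^{\,t-1}+n^{-10}. \tag{S9}
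$$

Under Assumption 1, the conditional law of $(U^*,V^*)$ given the observed data is $\pi$. Invariance of $\pi$ implies $\mathbb E[\mathsf P^t(V^*,\cdot)\mid\text{data}]=\pi$. The spectral start is a function of the data, so convexity of total variation and (S9) prove the first claim. The second follows from (S9) and the triangle inequality. ∎

### C.2 Proof of Corollary 1

We have $\rho^{t_*-1}\le n^{-14}$ and $n^2(1+\sigma^{-1})\le2n^3$, which proves (i). Part (ii) follows because $\mathbb P(M^*\in\mathcal C)=\mathbb E\,\pi(UV^\top\in\mathcal C)$.

Steps 1 and 2, and the balanced factorization in Section D.2, cost $O(K^2\sum\omega_{ij}+nK^3)$ operations per sweep. On the event of Lemma 1, Lemma B2(d) shows that each Step 3 needs a geometric number of trials, with bounded mean for fixed $K$. Each trial involves only $K\times K$ matrices. Since $\sum\omega_{ij}\ge n$ with probability tending to one, (iii) follows. ∎

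### C.3 Proof of Theorem 2

Write $E_\pi$ for posterior expectation. The vector field $X=V\cdot\nabla_V-U\cdot\nabla_U$ annihilates the likelihood and has divergence $(q-n)K$. Integration by parts gives, for polynomials $g$,

$$
E_\pi[Xg]=E_\pi[gF],\qquad F=\|V\|_F^2-\|U\|_F^2-(q-n)K .
$$

The choices $g=1$, $g=f$ and $g=F$ yield

$$
E_\pi F=0,\qquad E_\pi[fF]=2E_\pi\|V\|_F^2,\qquad E_\pi F^2=2E_\pi(\|U\|_F^2+\|V\|_F^2).
$$

By the Cauchy–Schwarz inequality,

$$
\operatorname{Var}_\pi f\ge\frac{2(E_\pi\|V\|_F^2)^2}{E_\pi(\|U\|_F^2+\|V\|_F^2)} .
$$

As a function of the data, $E_\pi\|V\|_F^2$ has mean $qK$ and variance at most $2qK$. The same holds for $U$ with $n$ in place of $q$. Chebyshev's inequality gives $\operatorname{Var}_\pi f\ge cnK$ with probability at least $1-C/n$.

Given $U$ and the data, the $v_j$ are independent Gaussians with covariances $\sigma^2B_j^{-1}$, where $B_j=\sigma^2I+\sum_i\omega_{ij}u_iu_i^\top$. Apply the Gaussian Poincaré inequality and average over the data. Under the joint law, $V$ is independent of $(U,\Omega)$, so

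$$
\mathbb E\,E_\pi\operatorname{Var}_\pi(f\mid U)\le4K\sum_j\mathbb E\|\sigma^2B_j^{-1}\|\le CnK\Big(\frac{\sigma^2}d+n^{-20}\Big)\le\frac{CnK\sigma^2}d .
$$

Here we used (4), (E3), the bound $\|\sigma^2B_j^{-1}\|\le1$, and $\sigma\ge1/n$.

The $V$-chain of the plain sampler has the positive semidefinite transition operator $g\mapsto E_\pi[E_\pi(g\mid U)\mid V]$. Its lag-one autocorrelation is therefore

$$
r_1=1-E_\pi\operatorname{Var}_\pi(f\mid U)/\operatorname{Var}_\pi f,
$$

as in Liu, Wong and Kong (1994). Markov's inequality gives $1-r_1\le C\sigma^2/(ad)$ with the stated probability. By the spectral theorem and Jensen's inequality, the lag-$t$ autocorrelation is at least $r_1^t\ge1-t(1-r_1)$. ∎

## D Proof of Technical Lemmas

### D.1 Proof of Lemma B1

We have $V=V^*R+o(\sqrt n)$ and $V'=V^*R'+o(\sqrt n)$ in spectral norm. Hence $G=R'^{-1}R+o(1)$, so $G$ and $G^{-1}$ are bounded and $V'G$ is $C$-regular.

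Let $O$ attain $\operatorname{dist}(V,V')$. Since $V'G=\Pi_{V'}V$,

$$
\Delta:=V'G-V=-\Pi_{V'}^\perp(V-V'O),\qquad V'(G-O)=\Pi_{V'}(V-V'O).
$$

The first identity gives $(V'G)^\top\Delta=0$ and $\|\Delta\|_F\le x$. The second gives $\|G-O\|_F\le Cx/\sqrt n$, and therefore $\|\Lambda^{\pm1}-I\|_F\le Cx/\sqrt n$. Part (a) now follows from (5), whose first term is zero.

For (b), use (5) for $\Psi$. Its first term is at most $Cn^{-1/2}\|U_1\|\,\|U_1-U^\circ\|_F\le C\|U_1-U^\circ\|_F$. ∎

### D.2 Proof of Lemma B2

*Balanced coordinates.* Let

$$
g(s)=\tfrac12\Big\{\sqrt{(n-q)^2+4s^2}-(n-q)\Big\}.
$$

This function is even and 1-Lipschitz, with $g(0)=0$ and $g(s)\{g(s)+n-q\}=s^2$. From the singular value decomposition $M=P_1SP_2^\top$, define

$$
U_b=P_1\{g(S)+(n-q)I\}^{1/2},\qquad V_b=P_2\,g(S)^{1/2}.
$$

Then $U_bV_b^\top=M$. With $\Sigma=V_b^\top V_b$, we have $U_b^\top U_b=\Sigma+(n-q)I$ and $cnI\preceq\Sigma\preceq CnI$. These properties survive a common rotation of $U_b$ and $V_b$. We may start Step 3 from this pair.

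Write the matrix drawn in Step 3 as $e^{H/2}O$, with $H$ symmetric and $O$ orthogonal. The Haar measure $|\det G|^{-K}dG$ factors into Haar measure for $O$ and the invariant measure $\det(T)^{-(K+1)/2}dT$ for $T=e^H$. The differential of the exponential map shows that the latter equals $J(H)\,dH$, where

$$
J(H)=\prod_{k<l}\frac{\sinh\{(h_k-h_l)/2\}}{(h_k-h_l)/2},\qquad1\le J(H)\le e^{K\|H\|_F^2/24},
$$

and the $h_k$ are the eigenvalues of $H$. The output is thus $V=V_be^{-H/2}O$. The density of $H$ is proportional to $e^{-Q_\Sigma(H)}J(H)$, where

$$
Q_\Sigma(H)=\operatorname{tr}\{\Sigma(\cosh H-I)\}+\tfrac12(n-q)\operatorname{tr}(e^H-I-H).
$$

*Concentration.* For all $H$,

$$
Q_\Sigma(H)\ge cn\operatorname{tr}(\cosh H-I)\ge \tfrac12cn\|H\|_F^2 .
$$

For $\|H\|_F\le1$, we also have $Q_\Sigma(H)\le Cn\|H\|_F^2$. Put $k_0=K(K+1)/2$. Since $K^2=o(n)$, Gaussian integration gives

$$
\int e^{-Q_\Sigma}J\,dH\ge\tfrac12(c/n)^{k_0/2},\qquad\int e^{-Q_\Sigma/2}J\,dH\le\int e^{-cn\|H\|_F^2}\,dH\le(C/n)^{k_0/2}.
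$$

Hence $\mathbb Ee^{Q_\Sigma/2}\le C^{K^2}$. It follows that $\mathbb E\operatorname{tr}(\cosh H-I)\le CK^2/n$. It also follows that

$$
\mathcal H=\{\sqrt n\,\|H\|_F\le C(K+\sqrt{\log n})\}
$$

has probability at least $1-n^{-30}$. On $\mathcal H$ we have $\|H\|\le1$, which proves (a). The Gaussian envelope $e^{-cn\|H\|_F^2}$ in the integral bounds proves (d).

*Comparison.* The matrix $V_bV_b^\top$ is the lower right block of $g\big(\begin{smallmatrix}0&M\\M^\top&0\end{smallmatrix}\big)$. By (S3),

$$
\|V_bV_b^\top-V_b'V_b'^\top\|_F\le\sqrt2\,\|M-M'\|_F .
$$

Lemma 5.4 of Tu et al. (2016) states that, for matrices $X,X'$ with $K$ columns,

$$
\operatorname{dist}(X,X')^2\le\frac{\|XX^\top-X'X'^\top\|_F^2}{2(\sqrt2-1)\,\lambda_{\min}(X^\top X)} .
$$

After rotating the primed pair, we therefore have $\|V_b-V_b'\|_F\le CD$ and $\|\Sigma-\Sigma'\|\le C\sqrt n\,D$. On $\mathcal H$, $\operatorname{dist}(V,V_b)\le C\sqrt n\,\|H\|_F$, and the same holds for the primed draw. This proves (b).

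For (c), let $\Sigma_s=(1-s)\Sigma+s\Sigma'$. The score of the density of $H$ along this path is the centered version of $-\operatorname{tr}\{(\Sigma'-\Sigma)(\cosh H-I)\}$. The total variation distance between the laws of $H$ and $H'$ is therefore at most

$$
\|\Sigma'-\Sigma\|\sup_s\mathbb E_s\operatorname{tr}(\cosh H-I)\le CK^2D/\sqrt n .
$$

Couple $H$ and $H'$ maximally. On $\mathcal H\cap\{H=H'\}$, we have $\operatorname{dist}(V,V')\le CD$. Using (b) when $H\ne H'$, the expectation in (c) is at most $CD+CK^2LD/\sqrt n$. This is at most $CD$, because $K^2L\le L^3\le\sqrt n$. ∎

### D.3 Proof of Lemma B3

Write $V=V^*R_0+E_0$ as in the definition of accuracy. Put $\Gamma=(V^\top V)^{-1}V^\top V^*$ and $N=N(V)$, so that $V^*=V\Gamma+N$. Then

$$
\Gamma=R_0^{-1}-(V^\top V)^{-1}V^\top E_0R_0^{-1},\qquad N=-\Pi_V^\perp E_0R_0^{-1}.
$$

It follows that

$$
\|\Gamma-R_0^{-1}\|\le C\eta,\qquad\|N\|\le C\eta\sqrt n,\qquad\|N\|_{2,\infty}\le C\sqrt L\,\eta\le1 .
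$$

Substituting $M^*_{ij}=\langle\Gamma u_i^*,v_j\rangle+\langle u_i^*,N_j\rangle$ in the formula for the conditional mean gives

$$
\bar u_i-\Gamma u_i^*=A_i^{-1}\{S_i(V)-\sigma^2\Gamma u_i^*\},\qquad S_i(V)=\sum_j\omega_{ij}v_j\{\langle N_j(V),u_i^*\rangle+\sigma\varepsilon_{ij}\}.
$$

Rotate $V^{(i)}$ to $V'=V+\Delta$ with $\|\Delta\|_F\le bL$, and put $N'=N(V')$. Since $\|\Pi_V-\Pi_{V'}\|_F\le C\|\Delta\|_F/\sqrt n$, we have $\|N'-N\|_F\le CL$.

For $x_j=v_j'\langle N_j',u_i^*\rangle$, the identity $V'^\top N'=0$ gives $\sum_jx_j=0$. Moreover, $\max_j|x_j|\le CL^{5/2}$ and $\sum_j|x_j|^2\le CL^3n$. Typicality and (S2) yield

$$
|S_i(V')|\le CL^2\sqrt d+CL^{7/2}+C\sigma\sqrt{dL}\le CL^2\tau d .
$$

Next,

$$
S_i(V')-S_i(V)=\sum_j\omega_{ij}\Delta_j\{\langle N_j,u_i^*\rangle+\sigma\varepsilon_{ij}\}+\sum_j\omega_{ij}v_j'\langle N_j'-N_j,u_i^*\rangle .
$$

By (E1) and the Cauchy–Schwarz inequality, the first sum is at most $CL^{3/2}(1+\sigma)\sqrt d$ in norm. By (S2), the second is at most $CL^{3/2}\sqrt d$.

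Hence $|\bar u_i-\Gamma u_i^*|\le CL^2\tau$. The random part $\sigma A_i^{-1/2}\xi_i$ has norm at most $C\sigma\sqrt{L/d}\le CL^2\tau$. This proves the representation of $U$, with $R=\Gamma^\top$, and shows that $\bar U$ is $C$-accurate.

Finally,

$$
M^*-\bar UV^\top=(U^*\Gamma^\top-\bar U)V^\top+U^*N^\top .
$$

The entries of this matrix are at most $CL^{5/2}\tau+CL\eta\le CL\eta$, which proves stability. The same identity with $U$ in place of $\bar U$ gives $\|M^*-UV^\top\|\le C\eta n$. ∎

### D.4 Proof of Lemma B4

For $V_0=V^*$, take $V_0^{(a)}=V^*$, with row $j$ set to zero if $a$ is column $j$. The distance is at most $C\sqrt L\le L$.

For the spectral start we follow the leave-one-out argument of Abbe et al. (2020), and work on $\mathcal E$. Let $\mathcal M$ and $\mathcal Z$ be the symmetric dilations of $M^*$ and $Z$; their rows are indexed by the lines. Let $z_a$ be column $a$ of $\mathcal Z$, and put

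$$
\mathcal Z^{(a)}=\mathcal Z-e_az_a^\top-z_ae_a^\top .
$$

Let $W$ and $W^{(a)}$ hold the top $K$ orthonormal eigenvectors of $\mathcal M+\mathcal Z$ and $\mathcal M+\mathcal Z^{(a)}$. The matrix $W^{(a)}$ does not involve the data in line $a$. The lower block of $W$ is $\widehat V/\sqrt2$.

Put $\zeta=L\tau=o(1)$. By (E4), $\|\mathcal Z^{(a)}\|\le\|\mathcal Z\|\le C\zeta n$. In each of these matrices $\mathcal M+\mathcal Z$ and $\mathcal M+\mathcal Z^{(a)}$, the top $K$ eigenvalues are therefore of order $n$, and the others are at most $C\zeta n$. Define

$$
m=\|W\|_{2,\infty},\qquad y_a=\operatorname{dist}(W,W^{(a)}),\qquad m_a=\|W^{(a)}\|_{2,\infty}\le m+y_a .
$$

Apply (S1) separately to the sampling part and the noise part of $z_a$. Outside an event of probability $n^{-25}$, for all $a$,

$$
|z_a^\top W^{(a)}|\le Cm_a\Big(\frac{Ln}{\sqrt d}+\frac{L^2n}d+\frac{\sigma\sqrt L\,n}{\sqrt d}\Big)\le C\zeta n\,m_a .
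$$

The Frobenius-norm $\sin\Theta$ theorem (Davis and Kahan, 1970), with an eigenvalue gap of order $n$, gives

$$
y_a\le\frac Cn\|(\mathcal Z-\mathcal Z^{(a)})W^{(a)}\|_F\le\frac Cn\big(|z_a^\top W^{(a)}|+|z_a|\,m_a\big)\le C\zeta(m+y_a).
$$

Thus $y_a\le C\zeta m$. It follows that $|z_a^\top W|\le|z_a^\top W^{(a)}|+|z_a|\,y_a\le C\zeta nm$.

Let $T$ be the diagonal matrix of the top eigenvalues of $\mathcal M+\mathcal Z$. The eigenvector equation is

$$
W=\mathcal MWT^{-1}+\mathcal ZWT^{-1}.
$$

It implies $m\le C\sqrt{L/n}+C\zeta m$, so $m\le C\sqrt{L/n}$. Its lower block reads $V_0=V^*R+E$ for some $K\times K$ matrix $R$, with $\|E\|_{2,\infty}\le C\zeta\sqrt L\le\eta$. Since $V_0^\top V_0=qI$ and $\|E\|=o(\sqrt q)$, (4) gives $\|R\|\vee\|R^{-1}\|\le2$.

Let $V_0^{(a)}$ be $\sqrt{2q}$ times the lower block of $W^{(a)}$, with row $j$ set to zero if $a$ is column $j$. Then

$$
\operatorname{dist}(V_0,V_0^{(a)})\le\sqrt{2q}\,(y_a+m)\le C\sqrt L\le L .\qquad ∎
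$$
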